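\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\col}{\mathfrak C}
\newcommand{\OG}{\mathsf O_G}
\newcommand{\FG}{\underline{\mathsf F}^G_*}
\newcommand{\Span}{\mathsf{Span}_G}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Comm}{\mathsf{Comm}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
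\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\title{The genuine operadic nerve via Kleisli categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bonventre's theorem that the genuine operadic nerve is a faithful
functor from locally fibrant colored genuine equivariant operads to $\OG$-$\infty$-operads.
A genuine operad defines a monad on coefficient systems, and we identify its category of
operators with a strict base change of the opposite Kleisli category. Composition of
operators is then associative for formal reasons, and the inert edges come from the unit of
the monad. We also deduce directly that the nerve preserves symmetric monoidal categories.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An operad can be repackaged in two classical ways. May \cite{May72} assigns to it a monad,
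and May--Thomason \cite{MT78} assign to it a category of operators over finite pointed sets.
The second leads to higher algebra: if the spaces of operations are Kan complexes, the
coherent nerve of the category of operators is an $\infty$-operad
\cite[Prop.~2.1.1.27]{Lur17}.

Fix a finite group $G$. The genuine equivariant operads of Bonventre--Pereira \cite{BP21}
have operations whose arities are finite $H$-sets, for all $H\le G$. Their
$\infty$-categorical counterparts are the $\OG$-$\infty$-operads of
Barwick--Dotto--Glasman--Nardin--Shah (see \cite{NS22}), which lie over a category $\FG$ of
finite pointed $H$-sets. Bonventre \cite{Bon19} connected the two. He attached to each colored
simplicial genuine operad $\cP$ a category of operators $\cP^\otimes\to\FG$, defined the
\emph{genuine operadic nerve} $N^\otimes\cP$ to be its coherent nerve, and proved the
following, which we reprove in Section~\ref{sec:nerve}.

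\begin{mainthm}\label{thm:I}
The genuine operadic nerve is a faithful functor
\[
 N^\otimes\colon \mathsf{sOp}_{G,f}\longrightarrow \mathsf{Op}_{\infty,G}
\]
from locally fibrant colored genuine equivariant operads to the $1$-category of
$\OG$-$\infty$-operads. For trivial $G$ it is the usual operadic nerve.
\end{mainthm}

Most of the work in this theorem goes into making $\cP^\otimes$ a category. An operator is a
family of operations indexed by orbits. Before two operators can be composed, one of them
must be restricted, and restriction breaks orbits apart. In \cite{Bon19} this is handled by
decomposing the fibers of a composite in $\FG$, defining composition by a sequence of
diagonal, restriction and multiplication maps, and reindexing triple composites to prove
associativity; the proofs are written out for one color. Nardin--Shah \cite[\S2]{NS22}
construct a nerve starting from a different definition, in which operations and composition
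laws are given for all maps of finite $G$-sets. To reach Theorem~\ref{thm:I} that way, one
first extends a genuine operad to such a structure, and then still has to construct a category
of spans labeled by operations. See also \cite[\S2.7]{Ste25} for a later account of the nerve.

We instead obtain the category of operators from the monad. A genuine operad $\cP$ defines a
monad on coefficient systems, and the monad laws are the operad axioms, one at a time. Let
$\Th(\cP)$ be the opposite of its Kleisli category on colored finite $G$-sets. For the
terminal operad this is the ordinary category $\Span$ of isomorphism classes of spans, and we
show that there is a strict pullback
\begin{equation}\label{eq:square}
\begin{tikzcd}
 \cP^\otimes \ar[r]\ar[d] & \Th(\cP)\ar[d]\\
 \FG \ar[r] & \Span .
\end{tikzcd}
\end{equation}
We take this square as the construction of $\cP^\otimes$. It gives a category, functorially
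in $\cP$ and for arbitrary colors, and no triple composite of operators is ever examined.
Bonventre's formulas are recovered from the fact that a span coming from $\FG$ has no
nontrivial automorphisms.

In Section~\ref{sec:monoidal} we deduce the second main result of \cite{Bon19}, without the
theory of genuine operadic op-fibrations used there.

\begin{mainthm}\label{thm:II}
The genuine operadic nerve restricts to a functor
$\mathsf{sSymMon}^q_{G,f}\to\mathsf{SymMon}_{\infty,G}$ from locally fibrant $q$-split
$E\Sigma_G$-algebras to $G$-symmetric monoidal $G$-$\infty$-categories.
\end{mainthm}

\begin{remark}
The square \eqref{eq:square} has close antecedents. The relations among operads, monads,
Lawvere theories and categories of operators are classical; see \cite{Shu09}. Haugseng
\cite{Hau23} identifies Lawvere theories of analytic monads with pinned $\infty$-operads over
spans of finite sets. Barkan--Haugseng--Steinebrunner \cite{BHS22} show that
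$\OG$-$\infty$-operads are obtained by pullback from the $(2,1)$-category of spans of finite
$G$-sets. Monads attached to equivariant operads appear in \cite{Ste25,KMZ26}. We use none of
these results. Our contribution is an elementary strict version of this picture, which
produces Bonventre's category up to isomorphism. The final verification of the
$\infty$-operad axioms follows the pattern of \cite{Lur17,Bon19}.
\end{remark}

\subsection{Organization}

Section~\ref{sec:background} explains the idea for trivial $G$ and lists the facts we need
about $\infty$-categories. Section~\ref{sec:prelim} recalls the equivariant definitions.
Theorem~\ref{thm:I} is proved in Section~\ref{sec:nerve}, and Theorem~\ref{thm:II} in
Section~\ref{sec:monoidal}. Only definitions are taken from \cite{Bon19}. Its Theorems III
and IV are neither used nor reproved.

\section{Motivation and background}\label{sec:background}

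\subsection{Operators as terms}

For a one-colored operad $\cP$ in sets, May's monad is
$\bP A=\coprod_n\cP(n)\times_{\Sigma_n}A^n$. Its elements are terms: operations whose inputs
are labeled by variables in $A$. A map $B\to\bP A$ is a family of terms, and such families
compose by substitution. Forgetting the operations leaves a span $A\leftarrow Z\to B$ that
records which variables occur in which term. An operator from $A_+$ to $B_+$ is a family in
which no variable occurs twice. In such a family the inputs are distinguished by their labels,
so the quotient by $\Sigma_n$ loses nothing. We will run this argument with coefficient systems
in place of sets.

\subsection{Coherent nerves and cocartesian edges}

Let $N$ be the homotopy coherent nerve. It is a right adjoint, and so preserves products and
fibers. Let $p\colon\cC\to\mathcal B$ be a functor from a Kan-enriched category to an ordinary
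category, and write $\cC^f(x,y)\subseteq\cC(x,y)$ for the part over $f\colon px\to py$. We use
the following standard facts from \cite{Lur09}.

\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $N\cC$ is an $\infty$-category. Its mapping spaces and composition agree up to
homotopy with those of $\cC$, naturally in $\cC$ (1.1.5.10 and 2.2.0.1).
\item\label{N2} $Np$ is an inner fibration, and a vertex of $\cC^f(x,y)$ is a cocartesian
edge if precomposition with it is a weak equivalence $\cC^g(y,z)\to\cC^{gf}(x,z)$ for all $z$
and all $g\colon py\to pz$ (dual of 2.4.1.10).
\item\label{N3} Given one cocartesian lift of $f$ with source $x$, the others are exactly its
composites with equivalences in the fiber over the target. If $f$ has a cocartesian lift at
every $x$, the transport functor $f_!$ between fibers is characterized up to equivalence by a
natural transformation $x\to f_!x$ over $f$ with cocartesian components (\S2.4.1 and 3.1.2.1).
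\end{enumerate}

We will also need the following elementary fact.

\begin{lemma}\label{lem:faithful}
The functor $N$ is faithful.
\end{lemma}

\begin{proof}
An $(n+1)$-simplex of $N\cC$ is a functor to $\cC$ from the simplicial category on
$0,\dots,n+1$ in which $\Map(i,j)$ is the nerve of the poset of subsets
$I\subseteq\{i,\dots,j\}$ containing $i$ and $j$, with union as composition. Given
$\theta\colon\Delta^n\to\cC(x,y)$, define such a functor as follows. It is constant at $x$ on
$0,\dots,n$ and sends $n+1$ to $y$. On $\Map(i,n+1)$, $i\le n$, it is
$I\mapsto\max(I\setminus\{n+1\})$ followed by $\theta$. This functor sends the chain
$(\{0,\dots,k,n+1\})_{0\le k\le n}$ to $\theta$. Hence $NF$ determines $F\theta$ for any
simplicial functor $F$ out of $\cC$.
\end{proof}

\section{Equivariant preliminaries}\label{sec:prelim}

\subsection{Finite pointed $G$-sets and spans}

Let $\OG$ be the category of orbits, that is, transitive $G$-sets. A \emph{coefficient system}
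is a presheaf of sets on $\OG$. We identify a finite $G$-set $A$ with the coefficient system
$\Hom_G(-,A)$. This is the coproduct of the presheaves represented by the orbits of $A$, so for
every coefficient system $X$ the Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
 \Hom(A,X)=\prod_{U\in A/G}X(U).
\end{equation}

\begin{definition}
An object of $\FG$ is a map $A\to R$ from a finite $G$-set to an orbit. An arrow
$f\colon(A\to R)\to(B\to S)$ consists of a $G$-map $S\to R$, a $G$-subset
$A_f\subseteq A\times_RS$, and a $G$-map $\bar f\colon A_f\to B$ over $S$. Its composite with
$g\colon(B\to S)\to(C\to T)$ is the partial map $(a,t)\mapsto\bar g(\bar f(a,s),t)$, where $s$
is the image of $t$.

The arrow $f$ is \emph{inert} if $\bar f$ is bijective. For $U\in A/G$, the \emph{projection}
$\pi_U\colon(A\to R)\to(U\to R)$ is the inert arrow over $\id_R$ that is the identity on $U$
and is undefined elsewhere.
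\end{definition}

Let $\Span$ be the ordinary category of finite $G$-sets and isomorphism classes of spans,
composed by pullback. Write $l_f\colon A_f\to A$ for the first coordinate. By the definition
of composition, $A_{gf}\cong A_f\times_BB_g$. Hence there is a functor
\[
 \FG\longrightarrow\Span,\qquad (A\to R)\longmapsto A,\qquad
 f\longmapsto\big[A\xleftarrow{\,l_f\,}A_f\xrightarrow{\,\bar f\,}B\big].
\]
Since $\bar f(a,s)$ lies over $s$, the map
\begin{equation}\label{eq:rigid}
 (l_f,\bar f)\colon A_f\longrightarrow A\times B\quad\text{is injective.}
\end{equation}

\subsection{Equivariant operads}

We recall the definitions of \cite[\S3.2]{Bon19}, using \eqref{eq:yoneda} to write a tuple of
colors indexed by the orbits of $Z$ as a single map out of $Z$. For $Y\to Z$ and $U\in Z/G$,
let $Y_U$ be the preimage of $U$. We refer to diagrams of finite $G$-sets
\begin{equation}\label{eq:pullbacks}
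\begin{tikzcd}
 Y'\ar[r]\ar[d,"j"'] & Z'\ar[r]\ar[d,"k"']\ar[dr,phantom,"\sigma"] & V'\ar[d,"q"]\\
 Y\ar[r] & Z\ar[r] & V
\end{tikzcd}
\end{equation}
in which $V$ and $V'$ are orbits and both squares are pullbacks.

\begin{definition}\label{def:operad}
A \emph{colored genuine equivariant operad} $\cP$ has a coefficient system $\col$ of colors
and the following data.
\begin{itemize}
\item Simplicial sets $\cP(Z\to V;z,c)$ of operations of \emph{arity} $Z\to V$, with inputs
$z\colon Z\to\col$ and output $c\colon V\to\col$.
\item Restrictions $\sigma^*\colon\cP(Z\to V;z,c)\to\cP(Z'\to V';zk,cq)$, functorial in the
pullback square $\sigma$.
\item Units $1_c\in\cP(V=V;c,c)_0$.
\item For $Y\to Z\to V$, simplicial composition maps. They send $\phi$ of arity $Z\to V$ and
$(\psi_U)_{U\in Z/G}$ of arities $Y_U\to U$, whose outputs are the inputs of $\phi$, to an
operation $\phi\circ(\psi_U)$ of arity $Y\to V$, with the inputs of the $\psi_U$ and the output
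of $\phi$.
\end{itemize}
There are three axioms.
\begin{description}
\item[Naturality.] Units restrict to units. In \eqref{eq:pullbacks}, the restriction of
$\phi\circ(\psi_U)$ to $Y'\to V'$ is $\sigma^*\phi\circ(\psi'_{U'})$, where $\psi'_{U'}$ is the
restriction of $\psi_{k(U')}$ to $Y'_{U'}\to U'$.
\item[Unitality.] $1\circ(\phi)=\phi=\phi\circ(1)_U$.
\item[Associativity.] $(\phi\circ(\psi_U)_U)\circ(\theta_W)_{W\in Y/G}
 =\phi\circ\big(\psi_U\circ(\theta_W)_{W\in Y_U/G}\big)_U$.
\end{description}
The case $q=\id$ contains the usual symmetric group actions and equivariance of composition.
A map of operads is a map of colors together with maps of operations preserving all the
structure. The terminal operad is denoted $\Comm$. We call $\cP$ \emph{locally fibrant} if its
simplicial sets of operations are Kan complexes; such operads form the category
$\mathsf{sOp}_{G,f}$.
\end{definition}

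\begin{definition}\label{def:infty}
An \emph{$\OG$-$\infty$-operad} is an $\infty$-category $\cO^\otimes$ over $N\FG$ satisfying
the following.
\begin{enumerate}[label=(\roman*)]
\item Each inert arrow has a cocartesian lift at every object over its source.
\item Let $x$ and $y$ lie over the source and target of $f\colon(A\to R)\to(B\to S)$.
Cocartesian lifts $y\to y_V$ of the projections induce an equivalence
$\Map^f(x,y)\to\prod_{V\in B/G}\Map^{\pi_Vf}(x,y_V)$.
\item The functors $(\pi_U)_!$ induce an equivalence of fibers
$\cO^\otimes_{A\to R}\to\prod_{U\in A/G}\cO^\otimes_{U\to R}$.
\end{enumerate}
The arrows of $\mathsf{Op}_{\infty,G}$ are the maps over $N\FG$ that preserve cocartesian
lifts of inert arrows.
\end{definition}

By \ref{N3}, it suffices to check (ii), (iii) and the condition on arrows for one choice of
cocartesian lifts.

\section{The genuine operadic nerve}\label{sec:nerve}

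\subsection{The monad of a genuine operad}

We begin with a genuine operad $\cP$ in sets, with colors $\col$.

\begin{definition}
Let $X\to\col$ be a map of coefficient systems and $V$ an orbit. Consider pairs $(\phi,t)$,
where $\phi$ is an operation of some arity $Z\to V$ and $t\colon Z\to X$ lifts its inputs. Let
$\bP X(V)$ be the set of classes $[\phi;t]$ of such pairs under isomorphisms of $Z$ over $V$.
For $q\colon V'\to V$, put
\begin{equation}\label{eq:restrict}
 q^*[\phi;t]=[\sigma^*\phi;tk],
\end{equation}
where $\sigma$ is any pullback square over $q$, as in \eqref{eq:pullbacks}. Pullbacks are
unique up to isomorphism and closed under pasting, so $\bP X$ is a coefficient system. It lies
over $\col$ by the output color, and is functorial in $X$ by $\bP h[\phi;t]=[\phi;ht]$.
\end{definition}

\begin{lemma}\label{lem:monad}
The functor $\bP$ is a monad on coefficient systems over $\col$, with
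\[
 \eta(t)=[1;t],\qquad
 \mu\big[\phi;([\psi_U;s_U])_{U\in Z/G}\big]=\big[\phi\circ(\psi_U);(s_U)\big].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:yoneda}, an element of $\bP\bP X(V)$ is represented by a diagram $Y\to Z\to V$,
composable operations $\phi$ and $(\psi_U)$, and a map $s=(s_U)\colon Y\to X$. Suppose that
$(\phi',(\psi'_{U'}),s')$ represents its restriction along $q\colon V'\to V$. Applying
\eqref{eq:restrict} first to the outer bracket and then to the inner ones gives a diagram
\eqref{eq:pullbacks} in which $\phi'=\sigma^*\phi$, each $\psi'_{U'}$ is the restriction of
$\psi_{k(U')}$, and $s'=sj$. The naturality axiom now says that
\[
 [\phi'\circ(\psi'_{U'});s']=q^*[\phi\circ(\psi_U);s].
\]
Taking $q=\id$ shows that $\mu$ is well defined, and general $q$ shows that it is a map of
coefficient systems. So is $\eta$, because units restrict to units. Both lie over $\col$ and
are natural in $X$.

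The composites $\mu\circ\eta\bP$ and $\mu\circ\bP\eta$ send $[\phi;t]$ to $[1\circ(\phi);t]$ and
$[\phi\circ(1);t]$, so both are the identity by unitality. On an element of $\bP\bP\bP X$, the
composites $\mu\circ\mu\bP$ and $\mu\circ\bP\mu$ give the two sides of the associativity axiom,
with the same map to $X$.
\end{proof}

Let $\Th(\cP)$ be the opposite of the Kleisli category \cite[\S VI.5]{ML98} of $\bP$,
restricted to colored finite $G$-sets $x\colon A\to\col$. Thus an arrow $(A,x)\to(B,y)$ is a
map $\alpha\colon B\to\bP A$ over $\col$, the identities are given by $\eta$, and the composite
of $\alpha$ with $\beta\colon C\to\bP B$ is
\[
 \beta\star\alpha=\mu\circ\bP\alpha\circ\beta .
\]
A color-preserving map $l\colon B\to A$ gives an arrow $\eta l$ from $A$ to $B$. As for any
monad,
\begin{equation}\label{eq:unit}
 \beta\star(\eta l)=\bP l\circ\beta,\qquad (\eta l)\star\gamma=\gamma\circ l .
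\end{equation}

A map of operads $F$ acts by $[\phi;t]\mapsto[F\phi;t]$. This commutes with restriction, $\eta$
and $\mu$, so $\Th$ is a functor. A simplicial genuine operad is a simplicial object in genuine
operads of sets with constant colors. Applying $\Th$ in each degree therefore gives a
simplicially enriched category, again denoted $\Th(\cP)$.

\begin{example}\label{ex:comm}
For $\cP=\Comm$, an element of $\bP A(V)$ is a class of spans $[A\leftarrow Z\to V]$. By
\eqref{eq:yoneda}, an arrow $\alpha\colon B\to\bP A$ is a class $[A\leftarrow Z\to B]$; it sends
$U\to B$ to $[A\leftarrow Z\times_BU\to U]$. Its composite with $[B\leftarrow Y\to C]$ has apex
$\coprod_{U\in Y/G}Z\times_BU=Z\times_BY$. Hence $\Th(\Comm)=\Span$.
\end{example}

\subsection{Genuine category of operators}

From now on $\cP$ is simplicial. The map $\cP\to\Comm$ induces $\Th(\cP)\to\Span$.

\begin{definition}
Set $\cP^\otimes=\FG\times_{\Span}\Th(\cP)$, a strict pullback of simplicial categories, and
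$N^\otimes\cP=N(\cP^\otimes)$.
\end{definition}

Both constructions are functorial in $\cP$. An object of $\cP^\otimes$ is an object $A\to R$
of $\FG$ with a coloring $x\colon A\to\col$, and we denote it by $x$.

\begin{proposition}\label{prop:formula}
For $f\colon(A\to R)\to(B\to S)$ and colorings $x$ of $A$ and $y$ of $B$, the assignment
$(\phi_V)\mapsto([\phi_V;l_f])$ is an isomorphism, natural in $\cP$,
\begin{equation}\label{eq:maps}
 \prod_{V\in B/G}\cP\big(\bar f^{-1}V\to V;\,xl_f,\,y|_V\big)
 \xrightarrow{\ \cong\ }(\cP^\otimes)^f(x,y).
\end{equation}
The composite of $(\phi_V)$ over $f$ with $(\psi_W)$ over $g$ has components
\begin{equation}\label{eq:comp}
 \psi_W\circ(\phi|_U)_{U\in\bar g^{-1}W/G},
\end{equation}
where $\phi|_U$ is the restriction of $\phi_{l_g(U)}$ along $l_g\colon U\to l_g(U)$.
\end{proposition}

\begin{proof}
Work in a fixed simplicial degree. By \eqref{eq:yoneda}, an arrow $\alpha$ over $f$ consists
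of an element of $\bP A(V)$ for each $V\in B/G$, with output $y|_V$ and with span isomorphic to
$A\leftarrow\bar f^{-1}V\to V$. By \eqref{eq:rigid} this span has no nontrivial automorphisms.
So the element has exactly one representative $(\phi_V,l_f)$ on this span, which proves
\eqref{eq:maps}. The value of $\alpha l_g$ on an orbit $U$ is the restriction of the value of
$\alpha$ on $l_g(U)$. Hence the composite takes on $W$ the value
$\mu[\psi_W;\alpha l_g]=[\psi_W\circ(\phi|_U);l_{gf}]$.
\end{proof}

Formulas \eqref{eq:maps} and \eqref{eq:comp} are the definitions of the mapping spaces and
composition in \cite[\S4.1]{Bon19}. Thus $\cP^\otimes$ is Bonventre's category of operators
and $N^\otimes$ is his nerve. Note that \eqref{eq:maps} holds equally with the span of $f$
replaced by any isomorphic span.

\subsection{Proof of Theorem \ref{thm:I}}

\begin{proof}[Proof of Theorem \ref{thm:I}]
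Let $\cP$ be locally fibrant. By \eqref{eq:maps}, the mapping spaces of $\cP^\otimes$ are
disjoint unions of products of Kan complexes, so $N^\otimes\cP$ is an $\infty$-category by
\ref{N1}. We check the conditions of Definition~\ref{def:infty}.

(i) The span of an inert arrow $e$ has the form $A\xleftarrow{l}B=B$. For a coloring $x$ of
$A$, the arrow $\eta l$ defines a lift $\hat e\colon x\to xl$ of $e$. For any
$g\colon(B\to S)\to(C\to T)$, the span of $ge$ is $A\xleftarrow{ll_g}B_g\to C$. By
\eqref{eq:unit}, precomposition with $\hat e$ sends $([\psi_W;l_g])$ to $([\psi_W;ll_g])$.
Under \eqref{eq:maps} this is the identity map, so $\hat e$ is cocartesian by \ref{N2}.

(ii) By \eqref{eq:unit}, postcomposition with $\hat\pi_V$ restricts $B\to\bP A$ to $V$. This is
the projection of \eqref{eq:maps} onto its $V$-th factor. So the Segal map of $\cP^\otimes$ is
an isomorphism, and that of $N^\otimes\cP$ is an equivalence by \ref{N1}.

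(iii) An object of the fiber $\cP^\otimes_{A\to R}$ is a choice of color for each orbit of
$A$. By Proposition~\ref{prop:formula}, arrows in this fiber are tuples $\phi=(\phi_U)$ of
operations of arities $U=U$, composed componentwise. Thus
\[
 \cP^\otimes_{A\to R}\cong\prod_{U\in A/G}\cP^\otimes_{U\to R}.
\]
The arrows $\hat\pi_U\colon x\to x|_U$ form a simplicial natural transformation to the $U$-th
projection, since by \eqref{eq:unit} both $\hat\pi_U\star\phi$ and $\phi_U\star\hat\pi_U$ equal
$[\phi_U;U\hookrightarrow A]$. By \ref{N3} the nerve of this projection is $(\pi_U)_!$. As $N$
preserves products and fibers, (iii) follows.

A map of operads $F$ preserves units, so $F^\otimes$ preserves the lifts $\hat e$. Hence
$N^\otimes F$ is an arrow of $\mathsf{Op}_{\infty,G}$.

For faithfulness, $N^\otimes F$ determines $F^\otimes$ by Lemma~\ref{lem:faithful}. In turn
$F^\otimes$ determines $F$: the colors of $\cP$ are the objects over the various $V=V$, and by
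\eqref{eq:maps} the operations of arity $Z\to V$ are the arrows over the everywhere defined map
$(Z\to V)\to(V=V)$ covering $\id_V$.

Finally, let $G$ be trivial. Then $\FG$ is the category of finite pointed sets, and the
restrictions in \eqref{eq:comp} are along identity maps. So \eqref{eq:maps} and
\eqref{eq:comp} are the formulas defining the usual category of operators
\cite[2.1.1.22]{Lur17}.
\end{proof}

\begin{remark}
In \cite[Def.~2.1.7]{NS22} the Segal conditions are stated with the inert arrows
$(A\to R)\to(U=U)$ in place of the $\pi_U$. These have the same spans $A\hookleftarrow U=U$, so
the proofs of (ii) and (iii) apply to them unchanged.
\end{remark}

\section{Genuine equivariant symmetric monoidal categories}\label{sec:monoidal}

\subsection{The operad of an $E\Sigma_G$-algebra}

We recall the definitions and the construction from \cite[\S5.2]{Bon19} that enter the
statement of Theorem~\ref{thm:II}. Let $\cM\to\OG$ be the split fibration associated with a
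presheaf $V\mapsto\cM_V$ of simplicial categories, and let $\col$ be its coefficient system of
objects. We write composition in $\cM$ with a dot. The split fibration $\Sigma_G\wr\cM$ has
objects $(Z\to V,\ z\colon Z\to\col)$. An arrow $z'\to z$ is a pullback square $\sigma$ as in
\eqref{eq:pullbacks}, together with an arrow $z'|_{U'}\to z|_{k(U')}$ of $\cM$ over
$U'\to k(U')$ for each $U'\in Z'/G$.

\begin{definition}
A \emph{$q$-split $E\Sigma_G$-algebra} is such an $\cM$ with a map of split simplicial
fibrations $\otimes\colon\Sigma_G\wr\cM\to\cM$ and natural isomorphisms over $\OG$
\[
 \iota\colon{\otimes}(V=V,c)\to c,\qquad
 a\colon{\otimes}(Y\to V,y)\to{\otimes}\big(Z\to V,\,({\otimes}(Y_U\to U,y))_U\big),
\]
satisfying the pseudoalgebra laws $\iota\cdot a=\id={\otimes}(\iota)\cdot a$ and
$a\cdot a={\otimes}(a)\cdot a$. A \emph{strong monoidal functor} is a map $F$ of split
fibrations with a natural isomorphism $\rho\colon{\otimes}F\to F{\otimes}$ over $\OG$ such that
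$F\iota\cdot\rho=\iota$ and $Fa\cdot\rho=\rho\cdot{\otimes}(\rho)\cdot a$. The Kan-enriched
algebras and these functors form $\mathsf{sSymMon}^q_{G,f}$.
\end{definition}

The associated operad has colors $\col$ and
\begin{equation}\label{eq:PM}
 \cP_\cM(Z\to V;z,c)=\cM_V({\otimes}z,c),\qquad 1=\iota,\qquad
 \phi\circ(\psi_U)=\phi\cdot{\otimes}(\psi_U)\cdot a .
\end{equation}
A pullback square $\sigma$ and the splitting of $\cM$ give cartesian arrows
${\otimes}(zk)\to{\otimes}z$ and $cq\to c$ over $q$. The restriction $\sigma^*\phi$ is the
unique arrow of $\cM_{V'}$ that forms a commutative square with these and $\phi$. In
particular, \emph{a restriction of an isomorphism is an isomorphism}.

The operad axioms hold as follows. Unitality and associativity are the pseudoalgebra laws,
after moving $\iota$ and $a$ past the operations by naturality. Units restrict to units by
naturality of $\iota$. Composites restrict to composites because, for a diagram
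\eqref{eq:pullbacks}, each of the three factors of $\phi\cdot{\otimes}(\psi_U)\cdot a$ forms a
commutative square over $q$ with its primed counterpart. For $\phi$ this is the definition, for
${\otimes}(\psi_U)$ it is functoriality of $\otimes$, and for $a$ it is naturality.

A strong monoidal functor acts on operations by $\phi\mapsto F\phi\cdot\rho$. This is a map of
operads, by naturality of $\rho$ and the two identities it satisfies. In this way
$\mathsf{sSymMon}^q_{G,f}$ maps to $\mathsf{sOp}_{G,f}$.

\subsection{Proof of Theorem \ref{thm:II}}

A \emph{$G$-symmetric monoidal $G$-$\infty$-category} is a cocartesian fibration over $N\FG$
satisfying Definition~\ref{def:infty}(iii). The arrows of $\mathsf{SymMon}_{\infty,G}$ are the
maps over $N\FG$ that preserve all cocartesian edges. As in \cite{Her00,Bon19}, these edges
come from the operations that are isomorphisms.

\begin{proof}[Proof of Theorem \ref{thm:II}]
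Let $(\xi_V)$ be an arrow of $\cP_\cM^\otimes$ whose components are isomorphisms in $\cM$. By
\eqref{eq:comp} and \eqref{eq:PM}, precomposition with it is the product of the maps
\[
 \psi_W\longmapsto\psi_W\cdot{\otimes}(\xi|_U)\cdot a .
\]
Each ${\otimes}(\xi|_U)\cdot a$ is an isomorphism, so $(\xi_V)$ is cocartesian by \ref{N2}.
Every $f$ has such a lift at every $x$: take $\xi_V$ to be the identity of
${\otimes}(\bar f^{-1}V\to V,\,xl_f)$. Hence $N^\otimes\cP_\cM\to N\FG$ is a cocartesian
fibration, and it satisfies (iii) by Theorem~\ref{thm:I}. A strong monoidal functor sends each
$\xi_V$ to the isomorphism $F\xi_V\cdot\rho$, so by \ref{N3} it preserves all cocartesian
edges.
\end{proof}

\end{document}
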